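\documentclass{iopart}
\expandafter\let\csname equation*\endcsname\relax
\expandafter\let\csname endequation*\endcsname\relax
\usepackage{amsmath,amsthm,amssymb}
\eqnobysec
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\ub{\bar u}
\def\vb{\bar v}
\def\sech{\mathop{\rm sech}\nolimits}

\begin{document}

\title{General solution, Darboux integrability and validity of the soliton limit of the KP-Whitham equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The soliton and harmonic limits of the KP-Whitham system describe a line soliton or a linear wave on a mean flow that obeys the dispersionless KP (dKP) equation. The soliton limit is known to admit hydrodynamic reductions, which give special solutions. Here its general local solution is obtained on every smooth mean flow. A contact transformation maps the motion of a soliton front to the linear wave equation for KPII and to the Laplace equation for KPI. The same transformation trivializes the harmonic limit. For KPII, the initial value problem is reduced to ordinary differential equations, and the front equations are shown to be Darboux integrable only if the mean flow solves dKP. Finally, solutions of KPII with explicit, transversally periodic data are proved to follow the modulation equations, with an error of the order of the dispersion parameter, for as long as the front and the mean flow stay smooth. No smallness of the modulation is assumed.
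\\[1ex]
\textit{Keywords: Kadomtsev-Petviashvili, Whitham theory, Darboux integrability, small dispersion limit.}
\end{abstract}

\section{Introduction}

For a nonlinear system in two space dimensions, integrability can mean rather different things. A dispersionless system is usually called integrable if it has infinitely many hydrodynamic reductions \cite{FK}. This property produces special solutions, parametrized by functions of one variable. It is much rarer that all solutions can be written down. If the system comes from modulation theory, there is the further question of whether its solutions describe those of the original dispersive equation.

Modulation equations for the Kadomtsev-Petviashvili (KP) equation were derived in \cite{K88,ABW,GKP}. Biondini, Hoefer and Moro \cite{BHM} studied their harmonic and soliton limits. Each limit consists of the dispersionless KP (dKP) equation for the mean flow and two equations for the wave. They integrated the harmonic limit by characteristics and showed that the soliton limit of KPII has hydrodynamic reductions. They also noted that their method gives no general solution in the soliton limit, because the two characteristic velocities differ.

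Later work has mostly concerned reductions with two independent variables \cite{BBHM}. These describe bent and resonant solitons on a constant background \cite{RMBH,RHB2,WH} and solitons crossing a one-dimensional mean flow \cite{RHB1}. A related system for lumps was integrated by characteristics in \cite{BDHO}. In one space dimension, Kamchatnov \cite{Kam} linked the integrals of motion of wave packets and solitons on a mean flow to the quasiclassical Lax pair. That link is the closest precedent for our starting point. Formal expansions for narrow solitons go back to \cite{MO}, while the rigorous results of \cite{MT,Miz,Pom} concern small perturbations of a straight KPII soliton.

In this work we solve the soliton limit on an arbitrary smooth two-dimensional mean flow, and we prove that it is valid. Section~\ref{s:lax} writes both limits in terms of the dKP Lax pair. Section~\ref{s:general} gives their general solutions, each with two arbitrary functions of two variables (theorem~\ref{t:general}). It also solves the initial value problem for a KPII soliton and determines when it breaks down (theorem~\ref{t:ivp}). Section~\ref{s:converse} shows that Darboux's method succeeds, at any order, only on dKP mean flows (theorem~\ref{t:converse}). Section~\ref{s:validity} proves validity for KPII up to breakdown (theorem~\ref{t:validity}). Section~\ref{s:remarks} contains some final remarks.

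\section{The harmonic and soliton limits and the dKP Lax pair}
\label{s:lax}

\subsection{The modulation equations}

We write the KP equation as
\begin{equation}\label{e:kp}
u_t+uu_x+\epsilon^2u_{xxx}+\lambda v_y=0,\qquad v_x=u_y,
\end{equation}
with $\lambda=-1$ for KPI and $\lambda=1$ for KPII. In both limits the mean flow solves
\begin{equation}\label{e:dkp}
\ub_t+\ub\ub_x+\lambda\vb_y=0,\qquad \vb_x=\ub_y .
\end{equation}
The amplitude $a>0$ and slope $q$ of a soliton obey \cite{BHM}
\begin{equation}\label{e:sol}
\begin{aligned}
&a_t+(\ub+\tfrac13a-\lambda q^2)a_x+2\lambda qa_y+\tfrac43\lambda a(q_y-qq_x)+\tfrac23a\ub_x=0,\\
&q_t+(\ub+\tfrac13a-\lambda q^2)q_x+2\lambda qq_y+\tfrac13(a_y-qa_x)+\ub_y-q\ub_x=0 .
\end{aligned}
\end{equation}
A harmonic wave with wave vector $(k,kq)$, $k\ne0$, obeys
\begin{equation}\label{e:har}
\begin{aligned}
&k_t+(\ub-3k^2-\lambda q^2)k_x+2\lambda qk_y+k\ub_x=0,\\
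&q_t+(\ub-3k^2-\lambda q^2)q_x+2\lambda qq_y+\ub_y-q\ub_x=0 .
\end{aligned}
\end{equation}
Put $w_\pm=q\pm b$, where
\begin{align*}
&b=\sqrt{\lambda a}, &&\mu_\pm=2\lambda(q\pm\tfrac13b) &&\text{in the soliton limit},\\
&b=\sqrt{-3\lambda}\,k, &&\mu_\pm=2\lambda q &&\text{in the harmonic limit}.
\end{align*}
In both limits the phase speed is $c=\ub+\lambda(q^2+\frac13b^2)$. The $w_\pm$ are real for KPII solitons and KPI harmonic waves, and complex conjugate otherwise. Adding and subtracting the equations for $q$ and $b$ turns both \eqref{e:sol} and \eqref{e:har} into
\begin{equation}\label{e:diag}
E_\pm w_\pm=(\lambda\mu_\pm-w_\pm)\ub_x-\ub_y,\qquad
E_\pm=\partial_t+(\lambda w_\pm^2+\ub)\partial_x+\mu_\pm(\partial_y-w_\pm\partial_x).
\end{equation}
For KPII solitons, $w_\pm$ are the diagonalizing variables of \cite{BHM}.

\subsection{The Lax pair and its first integrals}

On the space with coordinates $(x,y,t,p)$ consider the one-forms
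\begin{gather*}
\alpha=p\,dx+(\tfrac12p^2+\lambda\ub)\,dy-(\tfrac13\lambda p^3+\ub p+\vb)\,dt,\\
\mathsf A=dp-\lambda\ub_x\,dy+(p\ub_x+\ub_y)\,dt,\qquad
\mathsf B=dx+p\,dy-(\lambda p^2+\ub)\,dt .
\end{gather*}
If $\vb_x=\ub_y$, expanding both sides gives
\begin{equation}\label{e:dalpha}
d\alpha=\mathsf A\wedge\mathsf B-\lambda(\ub_t+\ub\ub_x+\lambda\vb_y)\,dy\wedge dt .
\end{equation}
The common kernel of $\mathsf A$ and $\mathsf B$ is spanned by
\begin{equation*}
\mathsf Y=\partial_y-p\partial_x+\lambda\ub_x\partial_p,\qquad
\mathsf T=\partial_t+(\lambda p^2+\ub)\partial_x-(p\ub_x+\ub_y)\partial_p .
\end{equation*}
On a dKP solution this is the kernel of the closed form $d\alpha$, so $[\mathsf Y,\mathsf T]=0$. This is the dKP Lax pair \cite{Zak,K94,DMT,MS}. The next lemma is a local, smooth version of the familiar canonical pair of dKP theory \cite{K94,TT}.

\begin{lemma}\label{l:LM}
Let $(\ub,\vb)$ be a smooth solution of \eqref{e:dkp}. Near any point $(x_0,y_0,t_0,p_0)$ there are smooth functions $\Sigma,L,M$ such that
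\begin{equation}\label{e:LM}
\alpha=d\Sigma+L\,dM,
\end{equation}
with $dL=\mathsf A$ and $dM=\mathsf B$ at that point. They are real if $p_0$ is real, and holomorphic in $p$ otherwise. Both $L$ and $M$ are annihilated by $\mathsf Y$ and $\mathsf T$.
\end{lemma}

\begin{proof}
Let $p_0$ be real. Follow the commuting flows of $\mathsf Y$ and $\mathsf T$ to the slice $y=y_0$, $t=t_0$, and let $L$ and $M$ be the values of $p$ and $x$ there. Let $\Sigma$ be the integral of $\alpha$ from the slice along the flows. The form $\alpha-d\Sigma$ annihilates $\mathsf Y,\mathsf T$ and is invariant under them. It equals $p\,dx$ on the slice, so it equals $L\,dM$ everywhere.

Let $p_0$ be nonreal. The complex span $\mathcal V$ of $\mathsf Y,\mathsf T,\partial_{\bar p}$ on $\mathbb R^3\times\mathbb C$ is involutive, and $\mathcal V+\bar{\mathcal V}$ is the whole complexified tangent space. By the complex Frobenius theorem \cite{Nir}, such a structure has local coordinates $(s,z_1,z_2)\in\mathbb R\times\mathbb C^2$ in which $\mathcal V$ is spanned by $\partial_s,\partial_{\bar z_1},\partial_{\bar z_2}$. The closed form $d\alpha$ has kernel $\mathcal V$. Hence $d\alpha=g\,dz_1\wedge dz_2$ with $g(z_1,z_2)$ holomorphic and nonzero. Take $M=z_2$, $L=\int g\,dz_1$, and let $\Sigma$ be a primitive of $\alpha-L\,dM$. A linear unimodular change of $(L,M)$ gives the normalization.
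\end{proof}

A subscript $\pm$ will mean that $p=w_\pm$ has been substituted. In the complex case we take $\Sigma_-,L_-,M_-$ to be the conjugates of $\Sigma_+,L_+,M_+$. We have
\begin{equation}\label{e:contact}
\alpha_+-\alpha_-=2b\,(dx+q\,dy-c\,dt).
\end{equation}
Moreover $\mathsf B_\pm(E_\pm)=0$ identically, and \eqref{e:diag} says exactly that $\mathsf A_\pm(E_\pm)=0$. Thus, in both limits, \emph{$L_\pm$ and $M_\pm$ are constant along the characteristics $E_\pm$}.

For example, if the mean flow is independent of $y$, then $\frac12p^2+\lambda\ub$ is a first integral of the Lax pair. It gives the Riemann invariants $\ub+\frac12(q\pm\sqrt a)^2$ of \cite{BHM,RHB1}.

\subsection{Soliton fronts}

In the soliton limit $E_\pm=D_t+\mu_\pm D_y$, where $D_t=\partial_t+c\partial_x$ and $D_y=\partial_y-q\partial_x$ span the kernel of \eqref{e:contact}. A \emph{front} is a surface $x=X(y,t)$ carrying functions $a$ and $q$ such that $X_y=-q$, $X_t=c$ and \eqref{e:diag} holds along the surface. It represents a single curved soliton.

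\begin{lemma}\label{l:front}
Let $\vb_x=\ub_y$. A surface $x=X(y,t)$ carrying $a$ and $q$ is a front if and only if
\begin{equation}\label{e:front}
\alpha_+=\alpha_-,\qquad \mathsf A_\pm\wedge\mathsf B_\pm=0
\end{equation}
on it. Locally, the solutions of \eqref{e:sol} are the foliations of space-time by fronts.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{e:contact} and $(\mathsf A_\pm\wedge\mathsf B_\pm)(E_\pm,D_y)=\pm b\,\mathsf A_\pm(E_\pm)$. For a solution of \eqref{e:sol}, this identity and \eqref{e:dalpha} show that $d(\alpha_+-\alpha_-)$ vanishes on the kernel of $\alpha_+-\alpha_-$. The kernel is therefore integrable, and its leaves are fronts. The converse is immediate.
\end{proof}

\section{General solution of the soliton and harmonic limits}
\label{s:general}

\subsection{Solution in terms of arbitrary functions}

Fix a smooth mean flow, a point $P=(x_0,y_0,t_0)$ and values $w_+\neq w_-$ at $P$. Apply lemma~\ref{l:LM} at these two values of $p_0$.

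\begin{theorem}\label{t:general}
Near $P$, the smooth solutions that take the given values at $P$ are exactly the following.

(i) In the soliton limit, $w_+$, $w_-$ and a real label $\ell$ are determined by
\begin{equation}\label{e:gensol}
L_\pm=\frac{\partial f_\pm}{\partial M}(M_\pm,\ell),\qquad
\Sigma_++f_+(M_+,\ell)=\Sigma_-+f_-(M_-,\ell).
\end{equation}
Here $f_\pm$ are arbitrary smooth functions such that \eqref{e:gensol} holds at $P$ with $\partial_\ell(f_+-f_-)\ne0$. For KPI, $f_+$ is holomorphic in $M$ and $f_-$ is its conjugate. The level sets of $\ell$ are the fronts.

(ii) In the harmonic limit, $w_\pm$ are determined by $L_\pm=F_\pm(M_+,M_-)$. Here $F_\pm$ are arbitrary smooth functions for which this holds at $P$, conjugate to each other for KPII. The condition $k_y=(kq)_x$ holds if and only if $F_+dM_+-F_-dM_-$ is closed.
\end{theorem}

\begin{proof}
(i) At $P$ we have $L_p=1$ and $M_p=0$, and $\Sigma_p+LM_p=0$ by \eqref{e:LM}. So the Jacobian of \eqref{e:gensol} with respect to $(w_+,w_-,\ell)$ equals $\partial_\ell(f_+-f_-)$ at $P$, and the implicit function theorem applies. Differentiating the last equation of \eqref{e:gensol} and using the other two gives
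\begin{equation}\label{e:dl}
\alpha_+-\alpha_-=-\partial_\ell(f_+-f_-)\,d\ell .
\end{equation}
On a level set of $\ell$ we therefore have $\alpha_+=\alpha_-$. We also have $\mathsf A_\pm\wedge\mathsf B_\pm=dL_\pm\wedge dM_\pm=0$ there. By lemma~\ref{l:front}, $w_\pm$ solve \eqref{e:sol}.

Conversely, take a solution and label its fronts by $\ell$. On a front, $\mathsf B_\pm=\pm b\,(dy-\mu_\pm dt)$. These two forms are independent, so $(M_+,M_-)$ are coordinates on each front near $P$. Since $dL_\pm\wedge dM_\pm=0$ on the fronts, $L_\pm$ is a function of $M_\pm$ and $\ell$ only, holomorphic in $M_\pm$ in the complex case. Let $f_\pm$ be its primitive in $M_\pm$. Then $\Sigma_++f_+-\Sigma_--f_-$ is constant on each front, and the constant can be absorbed into $f_\pm$. This gives \eqref{e:gensol}. Finally, \eqref{e:contact} and \eqref{e:dl} give $\partial_\ell(f_+-f_-)\neq0$.

(ii) Now $E_+=E_-$ is the ray direction. By \eqref{e:diag}, $w_\pm$ is a solution if and only if $L_\pm$ and $M_\pm$ are constant along it. The differentials $dM_\pm$ are independent at $P$, so for a solution $L_\pm=F_\pm(M_+,M_-)$.

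Conversely, these two equations have Jacobian one at $P$ and so define $w_\pm$. A vector annihilated by both $dM_\pm$ is then annihilated by $dL_\pm$, and hence by $\mathsf A_\pm$ and $\mathsf B_\pm$. The common kernel of $\mathsf B_\pm$ is the ray direction, so \eqref{e:diag} holds.

Since $b/k$ is constant, \eqref{e:contact} shows that $k_y=(kq)_x$ is the vanishing of the $dx\wedge dy$ component of $d(\alpha_+-\alpha_-)=d(F_+dM_+-F_-dM_-)$. That component of $dM_+\wedge dM_-$ is $-2b\ne0$ at $P$, which proves the last claim.
\end{proof}

With $Z=\Sigma_+-\Sigma_-$, the contact form \eqref{e:contact} equals $dZ+L_+dM_+-L_-dM_-$. Hence $(x,y,t,w_\pm)\mapsto(M_\pm,Z,L_\pm)$ is a contact transformation. It takes fronts to the graphs $Z=f_-(M_-)-f_+(M_+)$, that is, to the solutions of
\begin{equation*}
\frac{\partial^2Z}{\partial M_+\,\partial M_-}=0 .
\end{equation*}
This is the wave equation for KPII and the Laplace equation for KPI, whatever the mean flow. It is an instance of Lie's theorem on Monge-Amp\`ere equations with two first integrals for each characteristic family \cite{BGH}. For KPII on a constant mean flow, the front equations are those of a monatomic gas \cite{BHM}, whose explicit solvability is classical.

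\subsection{The initial value problem and breaking}

Let $\lambda=1$. Suppose that the mean flow is smooth for $0\le t\le T_0$ and periodic in $y$, with $\ub,\ub_x,\ub_y$ bounded. Prescribe smooth periodic data $X_0(y)$ and $a_0(y)>0$, so that $w_\pm=-X_0'\pm\sqrt{a_0}$ at $t=0$. Define $(x_\pm,p_\pm,z_\pm)(y,t;s)$ by the compatible ordinary differential equations
\begin{equation}\label{e:ode}
\partial_y(x,p,z)=(-p,\ \ub_x,\ \ub-\tfrac12p^2),\qquad
\partial_t(x,p,z)=(p^2+\ub,\ -p\ub_x-\ub_y,\ \tfrac23p^3-\vb).
\end{equation}
The data at $(y,t)=(s,0)$ are $x=X_0(s)$, $p=w_\pm(s)$ and $z=\int_0^s(\ub-\frac12w_+w_-)\,dy$, the integral being taken along the initial front. The solutions exist for all $y$ and all $t\le T_0$.

\begin{theorem}\label{t:ivp}
There is a unique maximal smooth front with these data. It is given by
\begin{equation}\label{e:hodograph}
X=x_+(y,t;s_+)=x_-(y,t;s_-),\qquad z_+(y,t;s_+)=z_-(y,t;s_-),\qquad w_\pm=p_\pm(y,t;s_\pm),
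\end{equation}
where $s_\pm=y$ at $t=0$. The quantity $J=(p_+-p_-)\,\partial_sx_+\,\partial_sx_-$ does not vanish on it. Either the front exists on $[0,T_0]$, or $\inf|J|=0$ on its interval of existence.
\end{theorem}

\begin{proof}
On the family \eqref{e:ode}, the form $\alpha-dz$ annihilates both flows and is invariant under them. It vanishes on the initial curve, so it vanishes identically. In particular $\partial_sz=p\,\partial_sx$. Hence $J$ is the Jacobian of the two equations for $s_\pm$ in \eqref{e:hodograph}. At $t=0$ we have $\partial_sx_\pm=\pm\sqrt{a_0}$, so $J\neq0$.

Where $J\ne0$, \eqref{e:hodograph} defines a surface on which $\alpha_+=dz_+=dz_-=\alpha_-$. By \eqref{e:dalpha} and lemma~\ref{l:front} it is a front.

Conversely, on any smooth front let $s_\pm$ be the foot of the characteristic $E_\pm$ through $(y,t)$. The lift $p=w_\pm$ of that characteristic is tangent to the span of $\mathsf Y$ and $\mathsf T$. This gives $x_\pm=X$ and $p_\pm=w_\pm$, and then $dz_+=dz_-$ gives $z_+=z_-$. Differentiating $x_\pm=X$ in $y$ gives $\partial_sx_\pm\,\partial_ys_\pm=\pm\sqrt a$. So $J\ne0$, and uniqueness follows.

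The right side of \eqref{e:diag} grows at most linearly in $w_\pm$. Hence $w_\pm$ and $s_\pm-y$ stay bounded. If $|J|$ is bounded below, the derivatives of $s_\pm$ are bounded too, and the implicit function theorem continues the front.
\end{proof}

Thus a front breaks down only when its amplitude tends to zero or a caustic of \eqref{e:ode} reaches it. Local initial data for \eqref{e:sol} are handled by applying \eqref{e:hodograph} to each integral curve of $dx/dy=-q(x,y,0)$.

\section{Darboux integrability forces the dKP equation}
\label{s:converse}

The front equations make sense for any smooth function $\ub$, such as an imposed current. Let $\lambda=1$ and put
\begin{equation*}
W=(\ub_t+\ub\ub_x)_x+\ub_{yy}.
\end{equation*}
The equations $X_t=c$ and \eqref{e:diag} form a diagonal hyperbolic system in $(y,t)$, which preserves the constraint $X_y=-q$. So $x,y,t$ and $\partial_y^iw_\pm$, $0\le i\le n$, can be prescribed freely at a point of a front. We use them as coordinates on the space of $n$-jets. An \emph{invariant} of $E_+$ is a function on an open set of $n$-jets that is constant along $E_+$ on every front. Darboux's method requires two independent invariants, of any order, for each family. The proof below adapts the classical use of the linearized equation in this problem \cite{AK}.

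\begin{theorem}\label{t:converse}
If $W\equiv0$, each of $E_\pm$ has, locally, two independent invariants with $n=0$. Conversely, suppose that one of $E_\pm$ has two invariants with independent differentials on an open set $\mathcal O$ of $n$-jets. Then $W=0$ on the projection of $\mathcal O$ to space-time.
\end{theorem}

\begin{proof}
Choose $\vb$ locally with $\vb_x=\ub_y$. If $W\equiv0$, adding a function of $(y,t)$ to $\vb$ gives \eqref{e:dkp}, and $L_\pm,M_\pm$ are invariants. For the converse, by the symmetry $y\to-y$ we may assume that $I_1,I_2$ are invariants of $E_+$. We suppose that $W\neq0$ on $\mathcal O$ and derive a contradiction.

\emph{The linearized equation.} On a front take coordinates $(\xi,\eta)$ with $y_\eta=\mu_+t_\eta$ and $y_\xi=\mu_-t_\xi$. Let $V$ be the variation vector, at fixed $(y,t)$, of a family of fronts. Put $z=(\alpha_+-\alpha_-)(V)=2b\,V(X)$ and $\omega_\pm=\mathsf A_\pm\wedge\mathsf B_\pm$.

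Varying $\alpha_+=\alpha_-$ gives $dz+i_V\omega_+-i_V\omega_-=0$. On the front, $i_V\omega_+$ is a multiple of $d\xi$ and $i_V\omega_-$ is a multiple of $d\eta$. So $i_V\omega_+=-z_\xi\,d\xi$. By \eqref{e:dalpha}, $d\omega_+=W\,dx\wedge dy\wedge dt$. Varying $\omega_+=0$ therefore gives
\begin{equation*}
z_{\xi\eta}\,d\xi\wedge d\eta+\frac{Wz}{2b}\,dy\wedge dt=0 .
\end{equation*}
Since $dy\wedge dt=-\frac43b\,t_\xi t_\eta\,d\xi\wedge d\eta$, this reads
\begin{equation}\label{e:lin}
z_{\xi\eta}=hz,\qquad h=\tfrac23W\,t_\xi t_\eta .
\end{equation}
As Cauchy data are free, the derivatives $\partial_\xi^iz$ and $\partial_\eta^jz$ of a variation can be prescribed at any point.

\emph{A determinant condition.} The function $\partial_\xi I_1$ cannot vanish on an open set of $(n+1)$-jets. Otherwise both total derivatives of $I_1$ would vanish there, and descending on the order would show that $I_1$ is constant. Take a front and a point at which $\partial_\xi I_1\ne0$.

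Varying $dI_1\wedge dI_2=0$ gives $\partial_\eta(\mathcal Pz)=0$, where $\mathcal Pz=V(I_1)\,\partial_\xi I_2-V(I_2)\,\partial_\xi I_1$. The differential operator $\mathcal P$ has order at most $N=n+1$. It is nonzero at the point modulo \eqref{e:lin}, because $dI_1$ and $dI_2$ are independent.

Remove mixed derivatives from $\mathcal P$ by \eqref{e:lin}. No term $\partial_\eta^jz$ with $j\geq0$ can remain, since the highest one would not cancel in $\partial_\eta(\mathcal Pz)$. So $\mathcal P=\sum_{i=1}^Nc_i\partial_\xi^i$. Comparing coefficients in $\partial_\eta(\mathcal Pz)=0$ gives
\begin{equation*}
\sum_{i=1}^Nc_i\,\partial_\xi^{i-1}h=0,\qquad
\partial_\eta c_m=-\sum_{i>m}\binom{i-1}{m}c_i\,\partial_\xi^{i-1-m}h .
\end{equation*}
Differentiate the first relation $N-1$ times in $\eta$, using the second. This gives $N$ homogeneous linear equations for the $c_i$. Their determinant must vanish:
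\begin{equation}\label{e:det}
\det\big(\partial_\xi^i\partial_\eta^jh\big)_{i,j=0}^{N-1}+(\text{terms of degree greater than $N$ in $h$})=0 .
\end{equation}

Normalize $\xi$ and $\eta$ to equal $t-t_0$ on the two characteristics through the point. The left side of \eqref{e:det} at the point is then a polynomial in the $\partial_y^iw_\pm$, $i\ge1$. For some fixed $(x_0,y_0,t_0,w_\pm)$ it vanishes on an open set. Hence it vanishes for every front with these values.

\emph{Magnification.} Rescale $x-x_0$, $y-y_0$, $t-t_0$, $\xi$ and $\eta$ by a factor $\delta$, and keep the Cauchy data fixed in the new variables. Equation \eqref{e:det} keeps its form, and $W$ is multiplied by $\delta^2$. Divide by $\delta^{2N}$ and let $\delta\to0$. Since $W\neq0$, we find that
\begin{equation*}
\det\big(\partial_\xi^i\partial_\eta^j(t_\xi t_\eta)\big)_{i,j=0}^{N-1}=0
\end{equation*}
at the point, for every front on a \emph{constant} mean flow with the given values of $w_\pm$. This condition is unaffected by reparametrizing $\xi$ and $\eta$.

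Up to translation, one such front is
\begin{equation*}
w_+=\xi,\qquad w_-=\eta,\qquad t=(\xi-\eta)^{-3},\qquad y=(\xi+\eta)(\xi-\eta)^{-3}.
\end{equation*}
For it $t_\xi t_\eta=-9(\xi-\eta)^{-8}$, so the determinant is a nonzero multiple of $\det\big(\Gamma(8+i+j)\big)$. The latter is a Gram determinant of monomials for the measure $s^7e^{-s}ds$ on $s>0$, and so is positive. This is the desired contradiction.
\end{proof}

\section{Validity of the soliton limit for the KPII equation}
\label{s:validity}

\subsection{Statement of the result}

Let $\lambda=1$ and $\nu=\sqrt{12}\,\epsilon$. We work on the cylinder $(x,y)\in\mathbb R\times\mathbb T$ and assume the following.
\begin{itemize}
\item[(H1)] $(\ub,\vb)$ is a smooth solution of \eqref{e:dkp} for $0\le t\le T$. The function $\ub$ and all its spatial derivatives are bounded, and $\ub_{xx}\in C([0,T];H^\infty)$.
\item[(H2)] $x=X(y,t)$ is a smooth front on $\mathbb T\times[0,T]$, with $a>0$.
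\end{itemize}
Both localized and step-like mean flows are allowed.

We first extend $w_\pm$ off the front. For each $t$, solve $S_y=\frac12S_x^2+\ub$ with the following data on the front: $S$ is a fixed primitive of $\alpha_+=\alpha_-$, and $S_x=w_\pm$. The problem is noncharacteristic because $w_\pm\ne q$. The quantity $S_t+\frac13S_x^3+\ub S_x+\vb$ vanishes on the front, and by \eqref{e:dkp} it is annihilated by $\partial_y-S_x\partial_x$. We thus obtain two solutions $S_\pm$ of
\begin{equation}\label{e:HJ}
S_y=\tfrac12S_x^2+\ub,\qquad S_t=-\tfrac13S_x^3-\ub S_x-\vb .
\end{equation}
From now on $w_\pm=\partial_xS_\pm$. The function $\Theta=S_+-S_-$ is periodic in $y$. On the front, $\Theta=0$ and $\Theta_x=2\sqrt a$. So the front lies where two phases balance, as for exact multi-soliton solutions \cite{DMH}.

Fix $\delta,b_0>0$ so that in the tube $|x-X|\le10\delta$ the $S_\pm$ are defined and
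\begin{equation}\label{e:tube}
w_-+b_0\le-X_y\le w_+-b_0 .
\end{equation}
At $t=0$, let $\chi$ be a cutoff supported in the tube and equal to one near the front. Let $f$ be smooth with $f_{xx}=(\sqrt{\Theta_x})_{xx}/(2\sqrt{\Theta_x})$. The initial data are
\begin{equation}\label{e:data}
(u,v)=(\ub,\vb)+\nu^2(\partial_x^2,\partial_x\partial_y)\Big[\chi\Big(\log\big(2\cosh\tfrac{\Theta}{2\nu}\big)-f\Big)\Big].
\end{equation}

\begin{theorem}\label{t:validity}
Assume (H1) and (H2). For small $\epsilon$, the KPII equation with data \eqref{e:data} has a unique solution with $(u-\ub,v-\vb)\in C([0,T];H^\infty)$. There are a constant $C$, independent of $\epsilon$, and phases $|\vartheta^\epsilon(y,t)|\le C$ such that
\begin{equation}\label{e:main}
\Big|\,u-\ub-a(y,t)\sech^2\Big(\sqrt{\frac{a(y,t)}{12}}\,\frac{x-X(y,t)}{\epsilon}-\vartheta^\epsilon(y,t)\Big)\Big|\le C\epsilon
\end{equation}
on all of $\mathbb R\times\mathbb T\times[0,T]$.
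\end{theorem}

Energy estimates around a narrow soliton allow errors to grow like $e^{Ct/\nu}$. We offset this growth with a binary Darboux transformation \cite{MatS}, performed only near the front and with exponentially small error. That covers a fixed time step. We then restore the exponential accuracy and repeat.

\subsection{Dressed families}

A family of functions is \emph{bounded} if each spatial derivative, including that of order zero, is uniformly $O(1)$ as $\nu\to0$. It is \emph{negligible} if each is $O(\nu^n)$ for all $n$. It is \emph{small} if each is $O(e^{-\kappa/\nu})$, with $\kappa>0$ depending only on the mean flow and the front. We use the Laplace formula
\begin{equation}\label{e:laplace}
\frac1\nu\int_x^\infty g\,e^{-\Theta/\nu}dx'=e^{-\Theta/\nu}\int_0^\infty\frac{g}{\Theta_x}\bigg|_{\Theta+\nu s}e^{-s}ds .
\end{equation}
If $g$ is bounded and supported in the tube, the last integral is bounded and equals $g/\Theta_x+O(\nu)$.

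For a function $N$ with $N_x\ne0$, put $Q=N_y/N_x$, $G=\nu N_{xx}/(2N_x)$ and
\begin{equation*}
\mathcal R[U,N]=\big(U+\tfrac12Q^2+\tfrac12G^2+\tfrac\nu2G_x\big)_x-Q_y .
\end{equation*}
Expressions of this kind are familiar from the singular manifold method \cite{Weiss}. Since $G_y=(QG)_x+\frac\nu2Q_{xx}$ identically, the two functions $\mathsf w=Q\pm G$ satisfy
\begin{equation}\label{e:burgers}
\mathsf w_y-\mathsf w\mathsf w_x\mp\tfrac\nu2\mathsf w_{xx}-U_x=-\mathcal R[U,N].
\end{equation}
Replacing $\sigma$ by $1/(1+\sigma)$ preserves $Q$ and subtracts $\nu\sigma_x/(1+\sigma)$ from $G$. It follows that
\begin{equation}\label{e:moebius}
\mathcal R[U,\sigma]=\mathcal R\big[U+\nu^2\partial_x^2\log(1+\sigma),\,1/(1+\sigma)\big].
\end{equation}

We call a family $(u,v)$ with $v_x=u_y$ \emph{dressed} at time $t_0$ if
\begin{equation}\label{e:dressed}
(u,v)=(U,V)+\nu^2(\partial_x^2,\partial_x\partial_y)\big[\chi\log(1+\sigma)\big],\qquad
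\sigma=e^{-2\theta},\quad\theta=\frac{\Theta}{2\nu}-\vartheta,
\end{equation}
where $\chi$ is a cutoff as above and
\begin{itemize}
\item $\vartheta$ is bounded,
\item $(U-\ub,V-\vb)=O(\nu)$ in every $H^m$,
\item $\mathcal R[U,\sigma]$ is negligible in a fixed neighbourhood of the front.
\end{itemize}
Away from the front, $\nu\log(1+\sigma)$ is bounded. So $\chi$ and $\vartheta$ may be changed or extended there at will, the difference being absorbed into $(U,V)$.

The data \eqref{e:data} are dressed. Indeed, take $\vartheta=0$ and $U=\ub+\frac\nu2\Theta_{xx}-\nu^2f_{xx}$ near the front. Then $Q=\frac12(w_++w_-)$ and $\frac12G^2+\frac\nu2G_x=\frac18\Theta_x^2-\frac\nu2\Theta_{xx}+\nu^2f_{xx}$. Hence
\begin{equation*}
\mathcal R=\big(\ub+\tfrac14w_+^2+\tfrac14w_-^2\big)_x-\tfrac12(w_++w_-)_y=0
\end{equation*}
by \eqref{e:HJ}. The same computation shows that $\mathcal R/\nu$ is bounded in the tube for any dressed family.

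A dressed family satisfies \eqref{e:main}, with $\vartheta^\epsilon$ the value of $\vartheta$ on the front. Indeed, \eqref{e:dressed} gives $u=\ub+\frac14\chi\Theta_x^2\sech^2\theta+O(\nu)$. Taylor expansion about $x=X$ then costs $O\big((d+d^2/\nu)e^{-b_0d/\nu}\big)=O(\nu)$, where $d=|x-X|$. It remains to show that the solution stays dressed.

\subsection{Restoring exponential accuracy}

Fix $t_0$. Put $\xi=x-X(y,t_0)$, $q_0=-X_y(y,t_0)$ and $\mathcal N_j=\{|\xi|\le j\delta\}$.

\begin{lemma}\label{l:restore}
A family dressed at $t_0$ has a representation \eqref{e:dressed} in which, on $\mathcal N_5$, $\chi=1$ and $\mathcal R[U,\sigma]$ is small.
\end{lemma}

\begin{proof}
We may assume that $\chi=1$ on $\mathcal N_8$. Form $Q$ and $G$ from $N=1/(1+\sigma)$. By \eqref{e:burgers} and \eqref{e:moebius}, $Q\pm G$ solve
\begin{equation}\label{e:burgers2}
\mathsf w_y=\mathsf w\mathsf w_x\pm\tfrac\nu2\mathsf w_{xx}+u_x
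\end{equation}
up to the error $\mathcal R$. We correct them to exact solutions. It suffices to treat the upper sign, since $(y,\mathsf w)\to(-y,-\mathsf w)$ exchanges the two. In that case
\begin{equation}\label{e:w}
\mathsf w=Q-\nu\theta_x\tanh\theta+\nu\cdot(\text{bounded}).
\end{equation}
A correction $\gamma$ must satisfy $\gamma_y-(\mathsf w\gamma)_x=\mathcal R+\gamma\gamma_x+\frac\nu2\gamma_{xx}$.

\emph{Formal correction.} Cut $\mathcal R$ off near the front, which is a negligible change. Away from the front, $\mathsf w$ is bounded and equals $w_\mp+O(\nu)$ for $\pm\xi>0$. By \eqref{e:tube}, $\partial_y-\mathsf w\partial_x$ is transversal there to the level sets of $\xi$. Integrating away from the front, we solve successively for the terms of a formal series $\gamma=\sum_{j\ge1}\nu^j\gamma_j$. Each $\gamma_j$ is bounded and vanishes near the front. After adding a Borel sum of this series to $\mathsf w$, \eqref{e:w} still holds and the error is negligible on all of $\mathcal N_8$. Let $\eta$ be the supremum of its modulus.

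\emph{Exact correction.} Put $\beta=(\cosh\theta)^{\Lambda\nu}$. For fixed $\Lambda>0$ we have $\beta\ge1$ and $\beta,\beta_x=O(1)$. Using \eqref{e:w} and $\theta_y=Q\theta_x$, we find
\begin{equation*}
\frac{\beta_y-(\mathsf w\beta)_x-\frac\nu2\beta_{xx}}{\beta}\ge(\nu\theta_x)^2\Big[\Lambda\tanh^2\theta+\Big(\frac1\nu-\frac\Lambda2\Big)\sech^2\theta\Big]-C-C_\Lambda\nu ,
\end{equation*}
with $C$ independent of $\Lambda$. Since $\nu\theta_x\geq b_0-O(\nu)$, the right side exceeds $2$ for large $\Lambda$ and small $\nu$. Hence $\pm\eta\beta$ are a supersolution and a subsolution of the equation for the remaining correction, with zero Dirichlet data on $\partial\mathcal N_8$.

A periodic semilinear parabolic problem, at most quadratic in the gradient, has a periodic solution between any such ordered pair \cite{Amann}. In the variables $(\xi/\nu,y/\nu)$ the equation is uniformly parabolic with uniformly smooth coefficients. Interior estimates then show that this correction is negligible on $\mathcal N_7$.

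\emph{The new $\sigma$.} Write the two exact solutions of \eqref{e:burgers2} as $\tilde Q\pm\tilde G$. The difference of their equations shows that, locally in $y$, there is $n>0$ with $\nu n_x=2\tilde Gn$ and $n_y=(\tilde Qn)_x$. Let $x_\pm$ be the edges of $\mathcal N_7$, and put
\begin{equation*}
\tilde\sigma=\int_x^{x_+}n\,dx'\Big/\int_{x_-}^xn\,dx',\qquad\tilde N=\frac1{1+\tilde\sigma}.
\end{equation*}
Multiplying $n$ by a function of $y$ does not change $\tilde\sigma$, so $\tilde\sigma$ is periodic.

Up to such a factor, $\log(n/N_x)$ is bounded, and negligible near the front. Also $N_x=\frac12\theta_x\sech^2\theta$. Compare the two integrals with $1-N$ and $N$, using \eqref{e:laplace} and its mirror image for the tails. This shows that $\log(\tilde\sigma/\sigma)$ is bounded on $\mathcal N_6$ and negligible near the front. So \eqref{e:dressed} holds with $\tilde\sigma$, with a cutoff equal to one on $\mathcal N_5$, and with a new pair $(U,V)=(\ub,\vb)+O(\nu)$.

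Finally, $\nu\tilde N_{xx}/(2\tilde N_x)=\tilde G$ and
\begin{equation*}
\frac{\tilde N_y}{\tilde N_x}=\tilde Q-\frac{\tilde Ne_++(1-\tilde N)e_-}{n},\qquad e_\pm=(\tilde Q-q_0)\,n\big|_{x=x_\pm}.
\end{equation*}
On $\mathcal N_6$ the last fraction is $O(e^{-2b_0\delta/\nu})$, and its derivatives lose only powers of $\nu$. The sum of the two equations \eqref{e:burgers2} now shows that $\mathcal R[u,\tilde N]$ is small. By \eqref{e:moebius} the lemma follows.
\end{proof}

\subsection{One time step}

We first recall how an approximate solution is corrected. Suppose that $\partial_xv_a=\partial_yu_a$ and that $(u_a,v_a)$ leaves the residual $F_x$ in \eqref{e:kp}. Then $(u_a+r,v_a+\varrho)$ is an exact solution if $\varrho_x=r_y$ initially and
\begin{equation}\label{e:r}
(\partial_t+\epsilon^2\partial_x^3+\partial_x^{-1}\partial_y^2)(r,\varrho)=-(\partial_x,\partial_y)\big(u_ar+\tfrac12r^2+F\big).
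\end{equation}
The spatial operator on the left is a skew-adjoint Fourier multiplier. Let $u_a$ have bounded derivatives, and let $F$ and the data lie in $H^\infty$. The standard energy method (cf.\ \cite{IN}) gives a unique solution $r\in C_tH^\infty$, which persists while $\|r\|_{H^4}$ is finite. Duhamel's formula then gives $\varrho\in C_tH^\infty$ with $\varrho_x=r_y$.

\begin{lemma}\label{l:step}
There is $\Delta>0$, depending only on the mean flow and the front, with the following property. For small $\nu$, the KPII solution with data dressed at $t_0$ exists for $t_0\le t\le\min(t_0+\Delta,T)$, and it is dressed uniformly in $t$.
\end{lemma}

\begin{proof}
Set $t_0=0$ and use the representation of lemma~\ref{l:restore}. We decrease $\Delta$ finitely many times, first so that the front stays in $|\xi|\le\delta/4$.

\emph{Step 1: the background.} Let $(U,V)$ evolve by KPII. Apply the $H^m$ estimates for \eqref{e:r} with $u_a=\ub$ and $F=\epsilon^2\ub_{xx}$. They show that $U-\ub$, $V-\vb$ and $(U-\ub)_t$ remain $O(\nu)$ in every $H^m$. By \eqref{e:kp}, the operators
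\begin{equation*}
\mathcal Y=\partial_y-\tfrac\nu2\partial_x^2-U/\nu,\qquad
\mathcal T=\partial_t+\tfrac{\nu^2}3\partial_x^3+U\partial_x+\tfrac12U_x+V/\nu
\end{equation*}
commute.

\emph{Step 2: wave functions.} At $t=0$ define $\psi=\sqrt{-\nu\sigma_x}\,e^{\Psi/\nu}$ and $\phi=\sqrt{-\nu\sigma_x}\,e^{-\Psi/\nu}$. Here $\Psi_x=Q$, and $\Psi_y=U+\frac12Q^2+\frac12G^2+\frac\nu2G_x$ on $\xi=0$, with $Q,G$ formed from $\sigma$. Substitution gives
\begin{equation*}
\frac{\mathcal Y\psi}{\psi}=\frac{\mathcal Y^*\phi}{\phi}=-\frac1\nu\int_X^x\mathcal R[U,\sigma]\,dx',
\end{equation*}
which is small on $\mathcal N_5$. The gradient of $\Psi-\frac12(S_++S_-)$ is $\nu$ times a bounded periodic family. So we may write
\begin{equation*}
\psi=A\,e^{S_-/\nu+\varpi y},\qquad\phi=B\,e^{-S_+/\nu-\varpi y},
\end{equation*}
where $\varpi=O(1)$ is a constant and $\log A,\log B$ are bounded and periodic.

Let $\hat{\mathcal Y},\hat{\mathcal T}$ be the conjugated operators that act on $A$. By \eqref{e:HJ} and step 1 their coefficients are bounded. For a large constant $K$,
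\begin{equation*}
P=\hat{\mathcal T}+K\hat{\mathcal Y}=\partial_t+K\partial_y+\tfrac{\nu^2}3\partial_x^3-\nu d_2\partial_x^2+d_1\partial_x+d_0,\qquad d_2=\tfrac12K-w_-\ge1,
\end{equation*}
where $d_1=w_-^2+\ub-Kw_-+O(\nu)$. Extend the coefficients and $A|_{t=0}$ from $\mathcal N_4$ to the cylinder by cutoffs, keeping $d_2\ge1$, and solve $PA=0$.

The $H^m$ energy estimates for $P$ are uniform in $\nu$, so $A$ and $A_t$ are bounded. Thus $A$ solves a first-order transport equation up to $O(\nu)$, and it stays bounded away from zero on $\mathcal N_3$.

The defect $D=\hat{\mathcal Y}A$ is bounded in every $H^m$ and is initially small on $\mathcal N_4$. Moreover $PD=[P,\hat{\mathcal Y}]A$ is bounded in $L^2$ and vanishes on $\mathcal N_4$. Let $0\le h(\xi)\le1$ be smooth, equal to one on $\mathcal N_3$ and zero outside $\mathcal N_4$. Conjugating $P$ by $e^{\kappa h/\nu}$ replaces $d_2$ by $d_2+\kappa h'$, keeps $d_1$ bounded and adds $O(1/\nu)$ to $d_0$. For small fixed $\kappa$, the $L^2$ estimate gives
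\begin{equation*}
\|e^{\kappa h/\nu}D\|_{L^2}\le Ce^{C_1t/\nu},
\end{equation*}
with $C_1$ independent of the family. Take $\Delta\le\kappa/(2C_1)$. Interpolation with the $H^m$ bounds shows that $D$ is small on $\mathcal N_3$, and so is $\hat{\mathcal T}A=-KD$.

Up to sign, the adjoint operators arise from the symmetry $(y,V)\to(-y,-V)$. So $B$ is constructed in the same way.

\emph{Step 3: the Darboux transformation.} Let $\chi_j$ be a cutoff equal to one on $\mathcal N_j$ and supported in $\mathcal N_{j+1}$. Put
\begin{equation*}
I_0=\psi\phi,\qquad I_1=\psi_x\phi-\psi\phi_x,\qquad I_2=\psi_{xx}\phi-\psi_x\phi_x+\psi\phi_{xx},\qquad I_3=\psi_x\phi_x .
\end{equation*}
Redefine $\sigma=\nu^{-1}\int_x^\infty\chi_2I_0\,dx'$ and let $\tau=1+\sigma$. On $\mathcal N_2$ this changes $\sigma|_{t=0}$ by a small amount. By \eqref{e:laplace}, $\sigma$ has there the form in \eqref{e:dressed}, with $\vartheta$ and $\vartheta_t$ bounded.

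The Lax equations and their adjoints give, on $\mathcal N_2$,
\begin{equation}\label{e:sigma}
\sigma_x=-\frac{I_0}\nu,\quad\sigma_y\simeq-\frac{I_1}2,\quad\sigma_t\simeq\frac\nu3I_2+\frac{UI_0}\nu,\quad
\nu\partial_yI_1\simeq\frac{\nu^2}2(I_2-I_3)_x+2U_xI_0 .
\end{equation}
Here $\simeq$ means equality up to $\tau$ times a small family. The errors come from the defects in step 2 and from derivatives of $\chi_2$ in $\xi\geq2\delta$, where $e^{-\Theta/\nu}$ is small.

For any $\Phi$, the pair $(U+\nu^2\Phi_{xx},V+\nu^2\Phi_{xy})$ leaves the residual $\nu^2\mathcal K[\Phi]_x$ in \eqref{e:kp}, where
\begin{equation*}
\mathcal K[\Phi]=\Phi_{xt}+U\Phi_{xx}+\tfrac{\nu^2}2\Phi_{xx}^2+\tfrac{\nu^2}{12}\Phi_{xxxx}+\Phi_{yy}.
\end{equation*}
Moreover,
\begin{align*}
\tau^2\mathcal K[\log\tau]={}&\tau\big[\sigma_{xt}+U\sigma_{xx}+\tfrac{\nu^2}{12}\sigma_{xxxx}+\sigma_{yy}\big]\\
&-\big[\sigma_x\sigma_t+U\sigma_x^2+\tfrac{\nu^2}{12}(4\sigma_x\sigma_{xxx}-3\sigma_{xx}^2)+\sigma_y^2\big].
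\end{align*}
Insert \eqref{e:sigma} and use the identities $\partial_x^2I_0=I_2+3I_3$ and $(\partial_xI_0)^2-I_1^2=4I_0I_3$. In each bracket the main terms cancel. Hence $\mathcal K[\log\tau]$ is small on $\mathcal N_2$.

Let $(u_a,v_a)$ be the pair given by $\Phi=\chi_1\log\tau$, and let $F=\nu^2\mathcal K[\Phi]$. Then $F$ and the initial values of $r=u-u_a$ and $\varrho=v-v_a$ have compact support. They are small for $\xi\ge-\delta$. For $\xi\le-\delta$ they are $\nu$ times bounded families, because $\nu\log\tau$ and its time derivative are bounded there.

\emph{Step 4: the remainder.} We use a monotone weight, as in \cite{Kato,dBM}. Now let $h(\xi)$ be smooth and nondecreasing, with $h=0$ for $\xi\le-\delta$ and $h=2$ for $\xi\geq\delta$. Require also $h\ge1$ and $h'>0$ for $|\xi|\le\delta/2$. Put $\rho=e^{2\kappa h/\nu}$, with $\kappa$ so small that all derivatives of $F$ and of $r|_{t=0}$ are $O(1)$ in $L^2(\rho)$.

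Fix $m\ge4$ and work on an interval where $\|r\|_{H^m}\le1$. For a multi-index $|i|\le m$ put $z=\partial^ir$ and $z'=\partial^i\varrho$. Since $z'_x=z_y$ and $\rho_y=q_0\rho_x$, integration by parts in \eqref{e:r} gives
\begin{equation}\label{e:energy}
\begin{aligned}
&\frac{d}{dt}\int\rho z^2+\int\rho_x\Big[\frac{\nu^2}4z_x^2+(z'-q_0z)^2\Big]\\
&\qquad=\int\Big[\big(\rho(u_a+r)\big)_x+\frac{\nu^2}{12}\rho_{xxx}+q_0^2\rho_x\Big]z^2-2\int\rho zH,
\end{aligned}
\end{equation}
where $H=[\partial^i,u_a+r]r_x+\partial^i(r\,\partial_xu_a)+\partial^iF_x$.

The first integral on the right, together with the term $z\,\partial_xu_a$ in $H$, contributes at most $(C_0/\nu)\int\rho z^2$. Here $C_0$ is independent of $m$ and of the family, because $\sup|u_a|$ and $\nu\sup|\partial_xu_a|$ are controlled by $\ub$ and $\Theta_x$ as $\nu\to0$. Apart from $\partial^iF_x$, the other terms of $H$ are of two kinds.
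\begin{itemize}
\item Derivatives of $r$ of order at most $|i|$, with $O(1)$ coefficients. These include the quadratic terms, in which the factor of lower order is estimated in $L^\infty$.
\item Terms of size $\nu^{-m-1}(|\partial^{j}r|+|\partial^{j}r_x|)$ with $|j|<|i|$, supported in $|\xi|\le\delta/2$. There $\nu\rho_x/\rho$ is bounded below.
\end{itemize}
Put $\mathcal E=\sum_{|i|\le m}\nu^{(2m+4)|i|}\int\rho(\partial^ir)^2$. By the Cauchy-Schwarz inequality, terms of the second kind are absorbed by $C_m\mathcal E$ and by the left sides of \eqref{e:energy} of lower order. Hence, for small $\nu$,
\begin{equation*}
\mathcal E'\le(2C_0/\nu)\,\mathcal E+C_m .
\end{equation*}
Take $\Delta\le\kappa/(2C_0)$. Since $\rho\ge e^{2\kappa/\nu}$ for $\xi\ge-\delta/2$, the $H^m$ norm of $r$ on that set is $O(e^{-\kappa/(4\nu)})$.

Now use \eqref{e:energy} with $\rho=1$. The family $u_a$ is bounded outside $|\xi|\le\delta/2$, and inside that set $r$ is exponentially small. So
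\begin{equation*}
\frac{d}{dt}\|r\|_{H^m}^2\le C_m\|r\|_{H^m}^2+C_m\nu^2 .
\end{equation*}
Thus $\|r\|_{H^m}=O(\nu)$, and by continuity the solution exists on the whole step. As $m$ is arbitrary, $r$ is small near the front. The right side of \eqref{e:r} is then $O(\nu)$ in every $H^m$, and so is $\varrho$.

We have obtained \eqref{e:dressed} with background $(U+r,V+\varrho)$. Close enough to the front, \eqref{e:sigma} shows that $Q+G$, formed from $\sigma$, differs negligibly from $\nu\psi_x/\psi$. The latter solves the Burgers equation with potential $U$ up to a small error, by step 2. By \eqref{e:burgers}, $\mathcal R[U+r,\sigma]$ is negligible there. So the solution is dressed.
\end{proof}

Applying lemma~\ref{l:step} at most $\lceil T/\Delta\rceil$ times proves theorem~\ref{t:validity}. The proof applies to any dressed initial family, not only to \eqref{e:data}.

\section{Final remarks}
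\label{s:remarks}

The soliton limit of the KP-Whitham system is integrable in a stronger sense than the existence of hydrodynamic reductions. Once the mean flow is given, every smooth local solution comes from the first integrals of the dKP Lax pair, evaluated at two values of the spectral variable. For KPII this property singles out the dKP equation, and the resulting fronts govern true solutions until the breakdown described in theorem~\ref{t:ivp}.

The results have some limits. The mean flow is taken as known. In the complex cases the first integrals come from an existence theorem rather than from ordinary differential equations. Theorem~\ref{t:validity} requires prepared data that are periodic in $y$. The full five-component KP-Whitham system is not treated here.

It would be interesting to continue a front past a caustic. On a constant background, breaking is resolved by a resonant junction with a new soliton leg \cite{RHB2,WH}. Formula \eqref{e:hodograph} suggests that on a general mean flow the junction is the curve on which three solutions of \eqref{e:HJ} agree. We have not proved this.

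\end{document}
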